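\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{A short proof of the existence of min-max minimal surfaces of genus $g\geq 2$}}
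\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Xin Zhou's min-max theorem for sweep-outs by surfaces of genus $g\geq 2$. The theorem is proved in its strong form: after tightening, every min-max sequence subconverges, without loss of energy, to a branched minimal surface with nodes and finitely many minimal spheres. Harmonic replacement is not used. The tightening is a single gradient step in $C^0\cap W^{1,2}$. Compactness comes from an elementary inequality, which bounds the area of a map of the plane by the square of the mass of its Laplacian.
\end{abstract}

\section{Introduction}

\subsection{Background}

A non-constant conformal harmonic map parametrizes a branched minimal surface, so one may look for minimal surfaces among the critical points of the energy. Sacks and Uhlenbeck \cite{SU} found minimal spheres in this way, and Jost \cite{J} obtained a min-max sequence of spheres which converges with no loss of energy. Colding and Minicozzi \cite{CM} used harmonic replacement to construct sweep-outs by spheres in which \emph{every} almost maximal slice is close to a union of minimal spheres. Zhou extended their theorem to tori \cite{Z1} and then to genus $g\geq 2$ \cite{Z2}. In these cases the conformal structure has to vary, and it may degenerate.

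The method has recently been developed for families with several parameters by Cheng and Zhou \cite{CZ} and by Nguyen \cite{Ng}. Both papers rely on harmonic replacement. A different route to min-max surfaces of bounded genus is the viscosity method of Rivi\`ere \cite{R}, which needs the regularity theory of parametrized stationary varifolds \cite{PiR}. Our purpose is to prove the theorem of \cite{Z2} with neither of these tools.

\subsection{Main result}

Let $\Si_0$ be a closed oriented surface of genus $g\geq 2$, and $(N,h)$ a closed Riemannian manifold. A \emph{sweep-out} is a continuous path $\ga:[0,1]\to C^0\cap W^{1,2}(\Si_0,N)$ whose ends $\ga(0)$, $\ga(1)$ map to points or curves\footnote{We only use that the ends have zero area. The deformation in \S\ref{s:tight} keeps them fixed.}. Let $\Omega$ be the space of sweep-outs and $[\beta]$ the homotopy class of $\beta$ in $\Omega$. Its \emph{width} is
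$$\W=\inf_{\rho\in[\beta]}\ \max_{t\in[0,1]}\Area\big(\rho(t)\big).$$
The energy of a map $u$ with respect to a metric $\al$ on $\Si_0$ is $E(u,\al)=\frac12\int|du|_\al^2\,dvol_\al$. By a \emph{path of metrics} we mean a family of smooth metrics $\al(t)$, $t\in[0,1]$, continuous in $C^\infty$. It determines a path $\tau(t)$ in the Teichm\"uller space $\mathcal{T}_g$.\footnote{In \cite{Z2} each slice is written on the Fuchsian model of $\tau(t)$ instead of on $(\Si_0,\al(t))$. Remark \ref{r:fuchsian} gives the translation.} Surfaces with nodes, the varifold distance $d_V$ and bubble tree convergence are recalled in \S\ref{s:notation}.

\begin{theorem}[Zhou]\label{t:main}
Let $\beta\in\Omega$ have width $\W>0$. There are sweep-outs $\rho_n\in[\beta]$ and paths of metrics $\al_n$ such that $\max_t E(\rho_n(t),\al_n(t))\to\W$ and the following holds. Given $\ep>0$, there are $n_0$ and $\de>0$ such that whenever $n>n_0$ and
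$$E\big(\rho_n(t),\al_n(t)\big)>\W-\de,$$
one can find a conformal harmonic map $\om_0:\overline{\Si}\to N$ on the compactified body of a genus $g$ Riemann surface with nodes, and harmonic maps $\om_1,\dots,\om_l:S^2\to N$, $l\geq 0$, with
$$d_V\Big(\rho_n(t),\ \bigcup_{i=0}^l\om_i\Big)\leq\ep.$$
\end{theorem}

As in \cite{Z2}, this follows from a more precise statement about the same $\rho_n$ and $\al_n$.

\begin{theorem}[Zhou]\label{t:main2}
Suppose that $E(\rho_n(t_n),\al_n(t_n))\to\W$ along some sequence of indices $n\to\infty$. Then along a subsequence the Riemann surfaces $(\Si_0,\al_n(t_n))$ converge to a surface with nodes $\Si_\infty^*$, and $\rho_n(t_n)$ converges, as a bubble tree and in $d_V$, to a conformal harmonic map $\om_0:\overline{\Si}_\infty\to N$ and harmonic spheres $\om_1,\dots,\om_l$. Moreover
\begin{equation}\label{e:identity}
\W=\sum_{i=0}^l E(\om_i)=\sum_{i=0}^l\Area(\om_i).
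\end{equation}
\end{theorem}

\subsection{Further discussion}

Tightening by harmonic replacement needs the convexity of the energy at small harmonic maps, the continuity of replacement in $C^0\cap W^{1,2}$, comparison estimates for overlapping replacements, and a choice of balls which follows the varying hyperbolic metric. Beforehand, the sweep-out has to be mollified, reparametrized and cleared of harmonic slices. Afterwards, one needs an estimate for almost harmonic maps on long cylinders \cite[Appendix B]{CM}. None of these results is used here.

Instead we take one step along a pseudo-gradient in the sense of Palais \cite{Pl}. This is easy, but it only produces Palais--Smale sequences in a weak norm, and such sequences can lose energy \cite[\S 4]{Pa}. The new point is that they cannot lose \emph{area}. Up to a small error their Laplacians are bounded as measures, and every compactly supported $z:\R^2\to\R^q$ satisfies
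\begin{equation}\label{e:key}
\Area(z)\leq C\Big(\int_{\R^2}|\Delta z|\Big)^2.
\end{equation}
Our slices are almost conformal, so they lose no energy either. Both the strong convergence away from finitely many points and the vanishing of energy on necks come from (\ref{e:key}).

For conformal immersions, (\ref{e:key}) is the familiar bound of area by total mean curvature \cite{MS}. We need it for maps which are not conformal. We know no reference for that case, but the proof takes a few lines. The integral on which it rests is a multiple of the area of the amoeba of a line (cf.\ \cite{PR}).

Several other ideas are borrowed. The overall plan, and the use of almost conformality on necks, are those of \cite{CM,Z1,Z2}. Related results for almost conformal maps with tension small in $L^2$ are in \cite{RTZ,HRT}. The passage from a superlinear inequality between measures to finitely many atoms is due to Lions \cite{Li}. Comparison with circular means on a neck goes back to \cite{SU,DT}, and our choice of the bubbling scale follows \cite{Pa,McS}.

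In \S\ref{s:sketch} we fix notation and outline the argument. The metrics are chosen in \S\ref{s:conf} and the sweep-outs are tightened in \S\ref{s:tight}. In \S\ref{s:conv} we prove (\ref{e:key}), the compactness theorem, and Theorems \ref{t:main} and \ref{t:main2}.

\section{Outline of the variational method}\label{s:sketch}

\subsection{Notation and standard facts}\label{s:notation}

$\mathbf{1^\circ}$ \textbf{Energy and area.} Embed $N$ isometrically in $\R^q$, with second fundamental form $\mathrm{II}$. For a $W^{1,2}$ map $u$ from a Riemann surface to $\R^q$, we write in a holomorphic coordinate $x=x_1+ix_2$
$$e(u)=\tfrac12|\nabla u|^2dx,\qquad J(u)=|\partial_1u\wedge\partial_2u|\,dx,\qquad \Delta u=(\partial_1^2u+\partial_2^2u)\,dx.$$
If $u$ takes values in $N$, we also put $A(u)=\sum_i\mathrm{II}_u(\partial_iu,\partial_iu)\,dx$, so that $|A(u)|\leq Ce(u)$. These measures and distributions do not depend on the coordinate. The masses which $e(u)$ and $J(u)$ give to a set $S$ are $E(u;S)$ and $\Area(u;S)$. We have $J(u)\leq e(u)$, with equality exactly when $u$ is (weakly) conformal, and
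\begin{equation}\label{e:J}
J(u+w)\leq J(u)+J(w)+|\nabla u||\nabla w|\,dx.
\end{equation}
In particular, if $u_n$ has bounded energy and $\|du_n-dv_n\|_{L^2}\to0$, then $J(u_n)-J(v_n)$ tends to zero in total variation.

\medskip
$\mathbf{2^\circ}$ \textbf{Harmonic maps.} We quote three classical facts about maps from surfaces to $N$.
\begin{itemize}
\item A $W^{1,2}$ weak solution of the harmonic map equation $\Delta u=A(u)$ is smooth \cite[Theorem 4.1.1]{He}.
\item A harmonic map of finite energy on a punctured disk extends smoothly over the puncture \cite[Theorem 3.6]{SU}.
\item The energies of non-constant harmonic maps $S^2\to N$ have a positive lower bound \cite[Theorem 3.3]{SU}.
\end{itemize}

$\mathbf{3^\circ}$ \textbf{Varifolds.} For a continuous function $f$ on the bundle $G_2N$ of tangent two-planes, let $V_u(f)=\int f(u,\operatorname{im}du)\,J(u)$. Fix a dense sequence $f_j$ in the unit ball of $C^0(G_2N)$. Following \cite{CM},
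$$d_V\Big(u,\bigcup_i\om_i\Big)=\sum_j2^{-j}\Big|V_u(f_j)-\sum_iV_{\om_i}(f_j)\Big|.$$

$\mathbf{4^\circ}$ \textbf{Bubble trees.} The \emph{body} $\Si$ of a Riemann surface with nodes $\Si^*$ \cite[Appendix B]{IT} is the complement of the nodes. Filling in its punctures gives a closed, possibly disconnected, Riemann surface $\overline{\Si}$. Convergence $\Si_n\to\Si^*_\infty$ means convergence of the hyperbolic metrics under embeddings $\phi_n:\Si_\infty\to\Si_n$, as in Proposition \ref{p:DM}.

Open sets $U_n\subset U$ \emph{exhaust} $U$ if each compact subset of $U$ lies in $U_n$ for large $n$. A \emph{bubble} of a sequence $u_n:\Si_n\to N$ consists of a harmonic map $\om:S^2\to N$, a finite set $F\subset S^2$, and holomorphic embeddings $\psi_n$ into $\Si_n$ of open sets exhausting $S^2\setminus F$, such that $u_n\circ\psi_n\to\om$ in $W^{1,2}_{loc}(S^2\setminus F)$. We allow $\om$ to be constant. Two bubbles are \emph{disjoint} if $\psi_n(K)\cap\psi'_n(K')=\emptyset$ for large $n$, whenever $K\subset S^2\setminus F$ and $K'\subset S^2\setminus F'$ are compact.

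We say that $u_n$ \emph{converges as a bubble tree} to $(\om_0,\dots,\om_l)$ if $u_n\circ\phi_n\to\om_0$ weakly in $W^{1,2}_{loc}(\Si_\infty)$ and strongly off a finite set, and $\om_1,\dots,\om_l$ are bubbles disjoint from each other and, in the same sense, from $\om_0$.\footnote{As in \cite{CM,Z2}, this is a $W^{1,2}$ notion and says nothing about the lengths of necks. Our $\psi_n$ are translations along collars and iterated dilations at concentration points; the order in which they are found gives the tree.}

\subsection{The three steps}

The following property links the variational part of the proof to the compactness part.

\begin{definition}\label{d:am}
A sequence of $W^{1,2}_{loc}$ maps $u_n:S_n\to N$ on Riemann surfaces, not necessarily compact, is \emph{almost minimal} if $E(u_n)$ is bounded, $E(u_n)-\Area(u_n)\to0$, and there are $v_n\in W^{1,2}_{loc}(S_n,\R^q)$ and $\R^q$-valued measures $\sigma_n$ with
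\begin{equation}\label{e:am}
\Delta v_n=A(u_n)+\sigma_n,\qquad \|du_n-dv_n\|_{L^2(S_n)}+|\sigma_n|(S_n)\to0.
\end{equation}
\end{definition}

This property is preserved under pull-back by any holomorphic embeddings $S_n'\to S_n$, so we may restrict, translate and dilate freely. It implies
\begin{equation}\label{e:am2}
|\Delta v_n|\leq Ce(u_n)+|\sigma_n|,\qquad |e(u_n)-J(v_n)|(S_n)\to0.
\end{equation}

We start from sweep-outs $\ga_n\in[\beta]$ whose maximal areas tend to $\W$. \textbf{First}, without changing the maps, we choose metrics for which the energy of each slice is close to its area. \textbf{Second}, without changing the metrics, we deform $\ga_n$ to $\rho_n$ so that all min-max sequences are almost minimal. \textbf{Finally}, we show that almost minimal sequences subconverge with no loss of energy.

\section{Choice of the conformal structures}\label{s:conf}

\begin{lemma}\label{l:conf}
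For every $\ga\in\Omega$ and $\ep>0$ there is a path of metrics $\al(t)$ such that $E(\ga(t),\al(t))<\Area(\ga(t))+\ep$ for all $t$.
\end{lemma}

\begin{proof}
Fix a smooth metric $\al_0$, with respect to which all integrals are taken. Write $\ga(t)^*h=\al_0(P(t)\cdot,\cdot)$. The field $P(t)$ of non-negative symmetric endomorphisms is continuous in $t$ with values in $L^1$, and $\Area(\ga(t))=\int\sqrt{\det P(t)}$. Let $\mathcal{B}$ be the set of smooth fields $b$ of positive symmetric endomorphisms with $\det b\geq1$. This set is convex, because $\sqrt{\det}$ is concave on positive $2\times2$ matrices. For $b\in\mathcal{B}$ the metric $\al_b=\al_0(b^{-1}\cdot,\cdot)$ satisfies
$$E(\ga(t),\al_b)=\frac12\int\frac{\tr(bP(t))}{\sqrt{\det b}}\leq\frac12\int\tr(bP(t)).$$
So it is enough to solve, continuously in $t$, the inequality
\begin{equation}\label{e:b}
\frac12\int\tr(bP(t))<\Area(\ga(t))+\ep,\qquad b\in\mathcal{B}.
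\end{equation}

Fix $t$, and put $P_\de=P+\de(1+\tr P)I$ and $b=\sqrt{\det P_\de}\,P_\de^{-1}$. Then $b$ is bounded and measurable, $\det b=1$, and
$$\tfrac12\tr(bP)\leq\tfrac12\tr(bP_\de)=\sqrt{\det P_\de}.$$
By dominated convergence, $b$ satisfies the inequality in (\ref{e:b}) for small $\de$. Now approximate $\log b$, boundedly and almost everywhere, by smooth trace-free symmetric fields, and exponentiate. This gives a solution in $\mathcal{B}$ at the parameter $t$, which remains a solution at nearby parameters. Since (\ref{e:b}) is a convex condition on $b$, a finite partition of unity on $[0,1]$ combines these solutions into a path $b(t)$. Take $\al(t)=\al_{b(t)}$.
\end{proof}

\begin{remark}\label{r:fuchsian}
This remark only serves to restate the results in the conventions of \cite{Z2}. Take $(\Si_0,\al_0)$ as the base point of $\mathcal{T}_g$. For a metric $\al$ of class $\tau$, the normalized solution of the Beltrami equation gives a conformal map $\Phi_\al$ from $(\Si_0,\al)$ to the Fuchsian model $\Si_\tau=\mathbb{H}/\Gamma_\tau$. Let $f_\tau:\Si_0\to\Si_\tau$ be the Teichm\"uller map. It is classical that $\tau$, the lift of $\Phi_\al$ in $C^1_{loc}$, and the lift of $f_\tau$ in $C^0_{loc}\cap W^{1,2}_{loc}$ depend continuously on $\al$ \cite{AB,ES,IT}. Hence $\zeta_\al=\Phi_\al^{-1}\circ f_\tau$ is a family of quasi-conformal maps of $\Si_0$, continuous in $C^0\cap W^{1,2}$, with locally bounded dilatation and $\zeta_{\al_0}=id$. The composition $u\circ\zeta_\al\in C^0\cap W^{1,2}$ is jointly continuous in $(u,\al)$. Indeed, continuity in $\al$ is clear for smooth $u:\Si_0\to\R^q$, such maps are dense, and a $K$-quasi-conformal change of variables multiplies energy by at most $K$.

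Our pair $(\rho(t),\al(t))$ corresponds to the pair $(\rho(t)\circ\Phi_{\al(t)}^{-1},\tau(t))$ of \cite{Z2}, which has the same energy and the same varifold. Its homotopy class is by definition that of $\rho(t)\circ\zeta_{\al(t)}$. This class is $[\rho]$, by the homotopy $\rho(t)\circ\zeta_{(1-s)\al_0+s\al(t)}$, $0\leq s\leq1$.
\end{remark}

\section{Tightening of the mappings}\label{s:tight}

On $X=C^0\cap W^{1,2}(\Si_0,\R^q)$ we use the conformally invariant norms
$$\|\varphi\|_\al=\sup|\varphi|+\|d\varphi\|_{L^2(\al)}.$$
Fix $r_0\in(0,1]$ and a smooth compactly supported map $\Pi:\R^q\to\R^q$ which is the nearest point projection on the closed $r_0$-neighborhood of $N$. For $w\in X$ put $\En_\al(w)=E(\Pi\circ w,\al)$. The \emph{slope} of a map $u\in X$ with values in $N$ is
$$\ell(u,\al)=\sup\{D\En_\al(u)\varphi:\ \|\varphi\|_\al\leq1\}.$$

\begin{lemma}\label{l:tight}
Let $\ga\in\Omega$, let $\al(t)$ be a path of metrics with $E(\ga(t),\al(t))\leq\Lambda$, and let $\ep>0$. There is $\rho\in[\ga]$ such that, for every $t$, the energy drop $d(t)=E(\ga(t),\al(t))-E(\rho(t),\al(t))$ is non-negative and
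\begin{equation}\label{e:tight}
\|\rho(t)-\ga(t)\|_{\al(t)}+\Area(\ga(t))\,\big(\ell(\ga(t),\al(t))-\ep\big)_+\leq C\sqrt{d(t)}.
\end{equation}
The constant $C$ depends only on $N$ and $\Lambda$.
\end{lemma}

\subsection{Construction of the deformation}

We have $\En_\al(w)=\int\sum Q_{ab}(w)\langle dw^a,dw^b\rangle_\al\,dvol_\al$ with $Q_{ab}$ smooth and compactly supported. So $\En_\al$ is smooth on $X$. Differentiating under the integral and using Cauchy--Schwarz, we find $M=M(N,\Lambda)$, \emph{independent of $\al$}, such that
\begin{equation}\label{e:C2}
|D\En_\al(w)\varphi|\leq M\|\varphi\|_\al,\qquad|D^2\En_\al(w)(\varphi,\psi)|\leq M\|\varphi\|_\al\|\psi\|_\al
\end{equation}
on the convex set $\{\|dw\|_{L^2(\al)}\leq\sqrt{2\Lambda}+1\}$.

\begin{proof}[Proof of Lemma \ref{l:tight}]
The functionals $D\En_{\al(t)}(\ga(t))\in X^*$ and the norms $\|\cdot\|_{\al(t)}$ vary continuously, hence so does $\ell(t)=\ell(\ga(t),\al(t))$. For each $t$ there is $Y\in X$ with
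$$\|Y\|_{\al(t)}<1,\qquad D\En_{\al(t)}(\ga(t))Y<\ep-\ell(t).$$
These conditions are open in $t$ and convex in $Y$. A partition of unity therefore gives a continuous path $Y(t)$ which satisfies them for all $t$. Define
$$s(t)=\frac{r_0}{\Lambda M}\Area(\ga(t))\,(\ell(t)-\ep)_+,\qquad\rho(t)=\Pi\circ\big(\ga(t)+s(t)Y(t)\big).$$
Then $0\leq s\leq r_0$ and $s(0)=s(1)=0$. So $\rho$ is a sweep-out, and scaling $s$ down to zero is a homotopy from $\rho$ to $\ga$. Since $Ms\leq(\ell-\ep)_+$, Taylor's formula and (\ref{e:C2}) give
$$d\geq s(\ell-\ep)-\tfrac12Ms^2\geq\tfrac12Ms^2.$$
Both terms on the left of (\ref{e:tight}) are at most $Cs(t)$, the first by the chain rule and the second by the definition of $s$.
\end{proof}

\subsection{Min-max sequences are almost minimal}\label{s:seq}

Choose $\ga_n\in[\beta]$ with $\max_t\Area(\ga_n(t))<\W+\frac1n$. Apply Lemma \ref{l:conf} and then Lemma \ref{l:tight}, with $\ep=\frac1n$ and $\Lambda=\W+2$. We get $\al_n$ and $\rho_n\in[\beta]$ such that for all $t$
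\begin{equation}\label{e:chain}
E(\rho_n(t),\al_n(t))\leq E(\ga_n(t),\al_n(t))<\Area(\ga_n(t))+\tfrac1n<\W+\tfrac2n.
\end{equation}
Since $\max_t\Area(\rho_n(t))\geq\W$, it follows that $\max_tE(\rho_n(t),\al_n(t))\to\W$. These are the sequences of Theorems \ref{t:main} and \ref{t:main2}.

\begin{corollary}\label{c:am}
If $E(\rho_n(t_n),\al_n(t_n))\to\W$ along a sequence of indices, then the maps $u_n=\rho_n(t_n)$ on $(\Si_0,\al_n(t_n))$ form an almost minimal sequence.
\end{corollary}

\begin{proof}
We evaluate everything at $t_n$. By (\ref{e:chain}), the energy drop tends to $0$ and $\Area(\ga_n)\to\W>0$. So (\ref{e:tight}) gives $\|u_n-\ga_n\|_{\al_n}\to0$ and $\ell(\ga_n,\al_n)\to0$. It follows that $\Area(u_n)\to\W$, and by (\ref{e:C2}) that $\ell_n=\ell(u_n,\al_n)\to0$.

It remains to find $v_n$ and $\sigma_n$. The first variation of the energy is
$$D\En_{\al_n}(u_n)\varphi=\int\langle du_n,d\varphi\rangle+\int\varphi\cdot A(u_n).$$
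The map $\varphi\mapsto(\varphi,d\varphi)$ embeds $X$ isometrically in the direct sum of $C^0(\Si_0,\R^q)$ and the Hilbert space $\{dw:w\in W^{1,2}(\Si_0,\R^q)\}\subset L^2(\al_n)$. By the theorems of Hahn--Banach and Riesz, there are a measure $\sigma_n$ and a map $w_n\in W^{1,2}$ with $|\sigma_n|(\Si_0)\leq\ell_n$, $\|dw_n\|_{L^2(\al_n)}\leq\ell_n$ and
$$D\En_{\al_n}(u_n)\varphi=\int\langle dw_n,d\varphi\rangle-\int\varphi\cdot d\sigma_n.$$
Comparing the two formulas, we see that $v_n=u_n-w_n$ satisfies (\ref{e:am}).
\end{proof}

\section{Convergence results}\label{s:conv}

\subsection{Degeneration of the domains}

Write $\Cy=\R\times S^1$ for the flat cylinder with coordinates $(t,\theta)$, $\theta\in\R/2\pi\mathbb{Z}$, and put $\Cy_{a,b}=[a,b]\times S^1$. We quote the Deligne--Mumford compactness theorem and the collar lemma in their usual form; see \cite[Chapter IV]{Hu} and \cite[Appendix A]{RTZ}.

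\begin{proposition}\label{p:DM}
Let $\Si_n$ be closed Riemann surfaces of genus $g\geq2$, with hyperbolic metrics $h_n$. Along a subsequence there are disjoint simple closed geodesics $c_n^1,\dots,c_n^k$, $0\leq k\leq3g-3$, with lengths tending to zero, a genus $g$ surface $\Si^*_\infty$ with $k$ nodes, and diffeomorphisms $\phi_n:\Si_\infty\to\Si_n\setminus\bigcup_ic_n^i$ with the following properties.
\begin{itemize}
\item[$1^\circ$] The pull-backs by $\phi_n$ of $h_n$ and of the complex structure converge in $C^\infty_{loc}$ to the complete hyperbolic metric and the complex structure of $\Si_\infty$. The map $\phi_n^{-1}$ extends continuously by sending $c_n^i$ to the $i$-th node.
\item[$2^\circ$] The $c_n^i$ are the middle circles of disjoint collars, conformal to $\Cy_{-T_n^i,T_n^i}$ with $T_n^i\to\infty$.
\item[$3^\circ$] Let $\Si_n(L)$ be the complement in $\Si_n$ of the parts $\{|t|<T_n^i-L\}$ of the collars. For each $L>0$ there is a compact $K\subset\Si_\infty$ with $\Si_n(L)\subset\phi_n(K)$ for large $n$. For each compact $K\subset\Si_\infty$ there is $L$ with $\phi_n(K)\subset\Si_n(L)$ for large $n$.
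\end{itemize}
\end{proposition}

Property $3^\circ$ is the convergence of the thick parts, written in collar coordinates.

\subsection{Convergence of almost minimal sequences}

\begin{theorem}\label{t:compact}
Let $u_n:\Si_n\to N$ be an almost minimal sequence on closed Riemann surfaces of genus $g\geq2$. Along a subsequence, $\Si_n\to\Si_\infty^*$ and $u_n$ converges, as a bubble tree and in $d_V$, to conformal harmonic maps $\om_0:\overline{\Si}_\infty\to N$ and $\om_1,\dots,\om_l:S^2\to N$, with
$$\lim_{n\to\infty}E(u_n)=\sum_{i=0}^lE(\om_i).$$
\end{theorem}

We first prove the area inequality, and then apply it on fixed domains and on long cylinders. Subsequences are not relabeled. Weak convergence of measures is tested against continuous functions with compact support.

\subsubsection{The area inequality}

\begin{lemma}\label{l:area}
If $z\in W^{1,2}(\R^2,\R^q)$ has compact support and $\Delta z$ is a measure, then $\Area(z)\leq C\,\big(|\Delta z|(\R^2)\big)^2$ for a universal constant $C$.
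\end{lemma}

\begin{proof}
Put $\lambda=\Delta z$ and $\kappa(x)=x/(2\pi|x|^2)$. Then $\partial_iz=\kappa_i*\lambda$, and these integrals converge absolutely at almost every $x$. At such a point, the antisymmetry of the wedge product gives
$$\partial_1z\wedge\partial_2z\,(x)=\frac12\iint\det\big(\kappa(x-p),\kappa(x-p')\big)\,d\lambda(p)\wedge d\lambda(p').$$
By Fubini's theorem it suffices to bound
$$I(p,p')=\int_{\R^2}\big|\det\big(\kappa(x-p),\kappa(x-p')\big)\big|\,dx.$$
Clearly $I(p,p)=0$. Also $I$ is invariant under translations, rotations and dilations, so for $p\neq p'$ we may take $p=0$ and $p'=(1,0)$. The integrand is then
$$\frac{|x_2|}{4\pi^2|x|^2|x-p'|^2}.$$
It is $O(|x|^{-1})$ near $0$, $O(|x-p'|^{-1})$ near $p'$, and $O(|x|^{-3})$ at infinity, hence integrable.
\end{proof}

Now let $z$ be a $W^{1,2}$ map on a planar domain, with $\Delta z$ a measure. Let $\eta$ be a \emph{cutoff}, that is, a smooth function with compact support in the domain and values in $[0,1]$. Applying the lemma to $\eta z$ gives
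\begin{equation}\label{e:local}
\Area\big(z;\{\eta=1\}\big)\leq C\Big(\int\eta\,d|\Delta z|+\|\eta\|_{C^2}\|z\|_{W^{1,1}(\supp\eta)}\Big)^2.
\end{equation}

\subsubsection{Convergence on domains}

\begin{lemma}\label{l:domain}
There is $\ep_0=\ep_0(N)>0$ with the following property. Let $u_n$ be almost minimal on open sets exhausting a Riemann surface $U$. Then a subsequence converges weakly in $W^{1,2}_{loc}(U)$, and strongly off a finite set $\{x_j\}$, to a smooth conformal harmonic map $u$, and
$$e(u_n)\rightharpoonup\mu=e(u)+\sum_jm_j\de_{x_j},\qquad m_j\geq\ep_0.$$
If $U$ is $\mathbb{C}$ or $\Cy$, then $u$ extends to a harmonic sphere, and either $\mu=0$ or $\mu(U)\geq\ep_0$.
\end{lemma}

\begin{proof}
We may assume that $u_n\to u$ weakly in $W^{1,2}_{loc}$ and almost everywhere, and that $e(u_n)\rightharpoonup\mu$. The measure $\mu$ is finite, and $\mu\geq e(u)\geq J(u)$. Put $\nu=\mu-J(u)$. We claim that for every Borel set $S$ in a coordinate disk $D\Subset U$,
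\begin{equation}\label{e:lions}
\nu(S)\leq C_0\,\mu(S)^2,\qquad C_0=C_0(N).
\end{equation}

Add a constant to $v_n$ so that $v_n-u_n$ has mean zero on $D$. Then $z_n=v_n-u$ tends weakly to $0$ in $W^{1,2}(D)$. By (\ref{e:am2}), $J(v_n)\rightharpoonup\mu$, and $\Delta u$ is a measure with $|\Delta u|\leq C\mu$. Hence for each cutoff $\eta$ in $D$,
\begin{equation}\label{e:lap}
\limsup_n\int\eta\,d|\Delta z_n|\leq C\int\eta\,d\mu.
\end{equation}
So the measures $\lambda_n=\Delta(\eta z_n)$ have bounded mass, and they tend to $0$ as distributions. In the formula $\nabla(\eta z_n)=\kappa*\lambda_n$, split $\kappa$ into a smooth kernel and a kernel with arbitrarily small $L^1$ norm. The first convolution tends to $0$ locally uniformly, and the second is uniformly small in $L^1$. Thus $z_n\to0$ in $W^{1,1}_{loc}(D)$. Since $|\nabla z_n|$ is bounded in $L^2$, it also tends weakly to $0$ in $L^2(D)$, and so $\int_D|\nabla u||\nabla z_n|\to0$.

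Let $S\subset D$ be compact, and let $\eta=1$ on an open set $O\supset S$. By (\ref{e:J}), (\ref{e:local}) and (\ref{e:lap}),
\begin{align*}
\mu(O)\leq\liminf_n\Area(v_n;O)&\leq\Area(u;O)+\limsup_n\Area(z_n;O)\\
&\leq\Area(u;O)+C_0\Big(\int\eta\,d\mu\Big)^2.
\end{align*}
Hence $\nu(S)\leq C_0(\int\eta\,d\mu)^2$. Shrinking the support of $\eta$ to $S$ proves (\ref{e:lions}) for compact sets, and inner regularity extends it to Borel sets.

The measures $\mu$ and $\nu$ agree on points. By (\ref{e:lions}) each atom has mass at least $1/C_0$, so there are only finitely many atoms $x_j$. For any $\de>0$, the rest of $D$ can be partitioned into Borel sets of $\mu$-measure at most $\de$. Summing (\ref{e:lions}) over these sets gives $\nu(D\setminus\{x_j\})\leq C_0\de\mu(D)$. Therefore $\nu=0$ off the atoms, that is,
$$\mu=e(u)=J(u)\quad\text{on }U\setminus\{x_j\}.$$
The second equality says that $u$ is conformal. The first, with the weak convergence, gives $u_n\to u$ strongly in $W^{1,2}_{loc}(U\setminus\{x_j\})$. So we can pass to the limit in (\ref{e:am}) there, and get $\Delta u=A(u)$. By \S\ref{s:notation}.$2^\circ$, $u$ is smooth and harmonic on $U$, and extends to $S^2$ when $U$ is $\mathbb{C}$ or $\Cy$. Take $\ep_0\leq1/C_0$ smaller than the energy of every non-constant harmonic sphere.
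\end{proof}

\subsubsection{Convergence on cylinders}

\begin{lemma}\label{l:cyl}
Let $a_n\leq b_n$ and $T_n\to\infty$, and let $u_n$ be almost minimal on the interior of $\Cy_{a_n-T_n,b_n+T_n}$. Then either $E(u_n;\Cy_{a_n,b_n})\to0$, or along a subsequence there are $t_n\in[a_n,b_n]$ such that the energy measures of the translates $u_n(t_n+\cdot,\cdot)$ converge to a measure on $\Cy$ of mass at least $\ep_0$.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails. By Lemma \ref{l:domain}, the energy measures of all such translates then tend to zero. With (\ref{e:am}) and (\ref{e:am2}), this gives
$$\de_n=\sup_{t\in[a_n,b_n]}\Big(|\Delta v_n|(\Cy_{t-2,t+2})+\|\nabla v_n\|_{L^1(\Cy_{t-2,t+2})}\Big)\to0.$$
By (\ref{e:am2}) it suffices to show that $\Area(v_n;\Cy_{a_n,b_n})\leq C\de_n$ for large $n$. We drop the index $n$, and allow $C$ to depend on the energy bound.

Let $\bar v(t)$ be the mean of $v$ over $\{t\}\times S^1$. On each interval $(t-2,t+2)$ with $t\in[a,b]$, both the $L^1$ norm and the total variation of $\bar v'$ are at most $\de$. Hence
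\begin{equation}\label{e:mean}
|\bar v'|\leq C\de\quad\text{almost everywhere on }[a,b].
\end{equation}
Let $\chi(t)$ be a cutoff equal to $1$ on $[a,b]$ and supported in $[a-1,b+1]$, with $\|\chi\|_{C^2}\leq C$. Define a map and a measure on $\Cy$ by
$$z=\chi\,(v-\bar v),\qquad\xi=|\Delta z|+(|z|+|\nabla z|)\,dt\,d\theta.$$
The Poincar\'e inequality on circles bounds $v-\bar v$ by $\partial_\theta v$ in $L^1$. Since $\chi'$ is supported in two unit intervals, we get
\begin{equation}\label{e:xi}
\xi(\Cy_{t,t+1})\leq C\de\ \text{ for all }t,\qquad|\Delta z|(\Cy)\leq2|\Delta v|(\Cy_{a-1,b+1})+C\de\leq C.
\end{equation}

We next bound the total mass of $\xi$, independently of the length $b-a$. Consider
$$G(t,\theta)=\frac1{2\pi}\log\big|1-e^{-|t|+i\theta}\big|=-\frac1{2\pi}\sum_{j\geq1}\frac{e^{-j|t|}\cos j\theta}{j}.$$
This function has a logarithmic pole at the origin, decays exponentially, and satisfies $|\nabla G|=(2\pi|e^{|t|}-e^{i\theta}|)^{-1}$. So $G\in W^{1,1}(\Cy)$. The series shows that $\Delta G$ is the Dirac mass at the origin minus the uniform probability measure on $\{0\}\times S^1$. As $z$ has mean zero on every circle, $z=G*\Delta z$. Therefore $\|z\|_{W^{1,1}}\leq C|\Delta z|(\Cy)$, and $\xi(\Cy)\leq C$.

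Cover $\Cy$ by unit disks $D_i$ whose doubles $2D_i$ have bounded overlap. By (\ref{e:local}) and (\ref{e:xi}),
$$\Area(z)\leq C\sum_i\xi(2D_i)^2\leq C\de\,\xi(\Cy)\leq C\de.$$
On $\Cy_{a,b}$ we have $v=\bar v+z$, and $J(\bar v)=0$ because $\bar v$ depends only on $t$. So (\ref{e:J}) and (\ref{e:mean}) give $\Area(v;\Cy_{a,b})\leq\Area(z)+C\de\|\nabla z\|_{L^1}\leq C\de$.
\end{proof}

\subsubsection{Proof of Theorem \ref{t:compact}}

We use the following diagonal argument several times. If measures $\mu_n$ converge weakly to a finite measure $\mu$ on $U$, and $K_L$ is an increasing exhaustion of $U$ by compact sets, then $\mu_n(K_{L_n})\to\mu(U)$ whenever $L_n\to\infty$ slowly enough.

\medskip
\textbf{Step 1: bubbles at a point.} \emph{Let $u_n$ be almost minimal on a disk about $0$, and let $e(u_n)$ converge to a measure with an atom of mass $m>0$ at $0$. Then a subsequence has finitely many disjoint bubbles of total energy $m$, whose sets $\psi_n(K)$ shrink to $0$.}

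By Lemma \ref{l:domain}, $m\geq\ep_0$. We use induction on the integer part of $2m/\ep_0$. Choose $s_n\to0$ so slowly that $E(u_n;B_{s_n})\to m$. Disks shrinking to $0$ carry energy at most $m+o(1)$, so
\begin{equation}\label{e:outside}
E\big(u_n;\{s_n\leq|x|\leq2s_n^{1/4}\}\big)\to0.
\end{equation}
For large $n$, let $B_{r_n}(x_n)$ be a disk of least radius such that
\begin{equation}\label{e:scale}
E\big(u_n;B_{r_n}(x_n)\cap B_{s_n}\big)\geq m-\ep_0/2.
\end{equation}
Then $0<r_n\leq s_n$ and $|x_n|\leq2s_n$. Apply Lemma \ref{l:domain} to the maps $u_n(x_n+r_ny)$, $|y|<s_n^{1/4}/r_n$. We obtain a bubble $\om$ and a limit measure $e(\om)+\sum m_j\de_{y_j}$ on $\mathbb{C}$.

Each $m_j$ is at most $m-\ep_0/2$. Otherwise, by (\ref{e:outside}), the smaller disk $B_{r_n/2}(x_n+r_ny_j)$ would also satisfy (\ref{e:scale}) for large $n$. By induction, each $m_j$ is the total energy of finitely many disjoint bubbles shrinking to $y_j$. All of these are bubbles of $u_n$, disjoint from each other and from $\om$.

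It remains to see that $m=E(\om)+\sum m_j$. Let $L_n\to\infty$ so slowly that $L_n\leq s_n^{-1/2}$ and
$$E\big(u_n;B_{L_nr_n}(x_n)\big)\to E(\om)+\sum m_j.$$
In logarithmic polar coordinates, the neck $\{L_nr_n\leq|x-x_n|\leq s_n^{1/2}\}$ is a cylinder. Its distance from the ends of the larger cylinder $\{r_n<|x-x_n|<s_n^{1/4}\}$ tends to infinity. By (\ref{e:outside}) and (\ref{e:scale}), the larger cylinder has energy at most $\ep_0/2+o(1)$. This excludes the second alternative of Lemma \ref{l:cyl}, so the energy of the neck tends to zero. Since the energy of $\{|x-x_n|\leq s_n^{1/2}\}$ tends to $m$, we are done.

\medskip
\textbf{Step 2: bubbles on a collar.} \emph{In the setting of Lemma \ref{l:cyl}, suppose that $E(u_n;\Cy_{a_n,b_n})\to m$ and that}
\begin{equation}\label{e:ends}
E\big(u_n;\Cy_{a_n-T,a_n+T}\cup\Cy_{b_n-T,b_n+T}\big)\to0\quad\text{for every fixed }T.
\end{equation}
\emph{Then a subsequence has finitely many disjoint bubbles in $\Cy_{a_n,b_n}$ of total energy $m$.}

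We use induction on the integer part of $m/\ep_0$. If $m=0$ there is nothing to prove. Otherwise Lemma \ref{l:cyl} gives centers $t_n$ and a limit measure of mass $m'\geq\ep_0$. By (\ref{e:ends}), both $t_n-a_n$ and $b_n-t_n$ tend to infinity, so $m'\leq m$. By Lemma \ref{l:domain} and Step 1, $m'$ is the total energy of finitely many disjoint bubbles, whose sets $\psi_n(K)$ stay at bounded distance from $\{t=t_n\}$.

Let $L_n\to\infty$ so slowly that $\{|t-t_n|\leq L_n\}$ and $\{|t-t_n|\leq3L_n\}$ both lie in $\Cy_{a_n,b_n}$ and both have energy tending to $m'$. Then the cylinders $\Cy_{a_n,t_n-2L_n}$ and $\Cy_{t_n+2L_n,b_n}$ again satisfy (\ref{e:ends}), and the sum of their energies tends to $m-m'\leq m-\ep_0$. Pass to a subsequence and apply the induction hypothesis to each of them.

\medskip
\textbf{Step 3: the body and the energy identity.} Apply Proposition \ref{p:DM}. Cover $\Si_\infty$ by countably many small hyperbolic disks $\iota:D\to\Si_\infty$. By $1^\circ$, for large $n$ the exponential maps of $h_n$ give holomorphic isometric embeddings $\iota_n:D\to\Si_n$ with $\phi_n^{-1}\circ\iota_n\to\iota$ smoothly. Apply Lemma \ref{l:domain} to each sequence $u_n\circ\iota_n$, and take a diagonal subsequence. Smoothly convergent changes of variables preserve weak and strong $W^{1,2}_{loc}$ convergence. So $u_n\circ\phi_n$ converges weakly, and strongly off a set $\{x_j\}$, to a conformal harmonic map $\om_0$ on $\Si_\infty$, and
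$$\phi_n^*\,e(u_n)\rightharpoonup\mu=e(\om_0)+\sum_jm_j\de_{x_j},\qquad m_j\geq\ep_0.$$
By the energy bound the set $\{x_j\}$ is finite, and $\om_0$ extends to $\overline{\Si}_\infty$. By Step 1, each $m_j$ is the total energy of disjoint bubbles shrinking to $x_j$.

By $3^\circ$, if $L_n\to\infty$ slowly enough, the energies of $u_n$ on $\Si_n(L_n)$ and on $\Si_n(3L_n)$ both tend to $\mu(\Si_\infty)$. Hence the $k$ cylinders which form the complement of $\Si_n(2L_n)$ satisfy (\ref{e:ends}). By Step 2, along a subsequence their limiting energy is the total energy of disjoint bubbles lying in them. All the bubbles found are disjoint from each other and from $\om_0$, and they are conformal by Lemma \ref{l:domain}. This proves the bubble tree convergence and the energy identity.

\medskip
\textbf{Step 4: varifold convergence.} Let $f\in C^0(G_2N)$ and $\de>0$. In the domain of each $\om_i$ choose a compact set $K_i$ which avoids the punctures and concentration points, so that the $\om_i$ have total energy less than $\de$ outside these sets. For large $n$ the images of the $K_i$ in $\Si_n$ are disjoint. By the energy identity, $u_n$ has energy, and hence area, less than $\de$ outside these images when $n$ is large.

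The integral $V_u(f)$ is invariant under reparametrization. Its integrand, taken to be zero where $du$ has rank less than two, is a continuous function of $(u,\nabla u)$ bounded by $\sup|f|\,|\nabla u|^2$. So the strong convergence on $K_i$ implies the convergence of the corresponding integrals. Therefore
$$\limsup_n\Big|V_{u_n}(f)-\sum_iV_{\om_i}(f)\Big|\leq2\de\sup|f|.$$
Since $\de$ is arbitrary and the areas are bounded, $d_V(u_n,\bigcup_i\om_i)\to0$. \qed

\subsection{Proof of the main theorems}

Take $\rho_n$ and $\al_n$ from \S\ref{s:seq}. Theorem \ref{t:main2} follows from Corollary \ref{c:am} and Theorem \ref{t:compact}. The second equality in (\ref{e:identity}) holds because all the $\om_i$ are conformal.

Suppose that the conclusion of Theorem \ref{t:main} fails for some $\ep>0$. Then there are $n_j\to\infty$ and $t_j$ with $E(\rho_{n_j}(t_j),\al_{n_j}(t_j))>\W-\frac1j$, such that $\rho_{n_j}(t_j)$ has distance more than $\ep$ from every collection $\bigcup_i\om_i$ of the stated kind. By (\ref{e:chain}) these energies tend to $\W$, which contradicts Theorem \ref{t:main2}. \qed

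\begin{thebibliography}{McS}
\bibitem[AB]{AB} L. Ahlfors and L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.
\bibitem[CZ]{CZ} D. R. Cheng and X. Zhou, \emph{Existence of classical minimal surfaces in $4$ and $5$-manifolds}, arXiv:2606.24754.
\bibitem[CM]{CM} T. H. Colding and W. P. Minicozzi II, \emph{Width and finite extinction time of Ricci flow}, Geom. Topol. 12 (2008), 2537--2586.
\bibitem[DT]{DT} W. Ding and G. Tian, \emph{Energy identity for a class of approximate harmonic maps from surfaces}, Comm. Anal. Geom. 3 (1995), 543--554.
\bibitem[ES]{ES} C. J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970), 169--185.
\bibitem[He]{He} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.
\bibitem[Hu]{Hu} C. Hummel, \emph{Gromov's compactness theorem for pseudo-holomorphic curves}, Birkh\"auser, 1997.
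\bibitem[HRT]{HRT} T. Huxol, M. Rupflin and P. M. Topping, \emph{Refined asymptotics of the Teichm\"uller harmonic map flow into general targets}, arXiv:1502.05791.
\bibitem[IT]{IT} Y. Imayoshi and M. Taniguchi, \emph{An introduction to Teichm\"uller spaces}, Springer, 1992.
\bibitem[J]{J} J. Jost, \emph{Two-dimensional geometric variational problems}, Wiley, 1991.
\bibitem[Li]{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.
\bibitem[McS]{McS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, American Mathematical Society, 2004.
\bibitem[MS]{MS} J. H. Michael and L. M. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$}, Comm. Pure Appl. Math. 26 (1973), 361--379.
\bibitem[Ng]{Ng} H. T. Nguyen, \emph{Existence and generic density of minimal surfaces in high codimension}, arXiv:2612.50349.
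\bibitem[Pl]{Pl} R. S. Palais, \emph{Lusternik--Schnirelman theory on Banach manifolds}, Topology 5 (1966), 115--132.
\bibitem[Pa]{Pa} T. H. Parker, \emph{Bubble tree convergence for harmonic maps}, J. Differential Geom. 44 (1996), 595--633.
\bibitem[PR]{PR} M. Passare and H. Rullg\aa rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.
\bibitem[PiR]{PiR} A. Pigati and T. Rivi\`ere, \emph{The regularity of parametrized integer stationary varifolds in two dimensions}, Comm. Pure Appl. Math. 73 (2020), 1981--2042.
\bibitem[R]{R} T. Rivi\`ere, \emph{A viscosity method in the min-max theory of minimal surfaces}, Publ. Math. IH\'ES 126 (2017), 177--246.
\bibitem[RTZ]{RTZ} M. Rupflin, P. M. Topping and M. Zhu, \emph{Asymptotics of the Teichm\"uller harmonic map flow}, Adv. Math. 244 (2013), 874--893.
\bibitem[SU]{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of $2$-spheres}, Ann. of Math. 113 (1981), 1--24.
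\bibitem[Z1]{Z1} X. Zhou, \emph{On the existence of min-max minimal torus}, J. Geom. Anal. 20 (2010), 1026--1055.
\bibitem[Z2]{Z2} X. Zhou, \emph{On the existence of min-max minimal surface of genus $g\geq2$}, Commun. Contemp. Math. 19 (2017); arXiv:1111.6206.
\end{thebibliography}

\end{document}
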